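\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sM}{\mathcal M}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\Oh}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{main}[equation]{Main Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\title{On Fano $n$-folds of Weil index at least $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Fano varieties of rank 1}\label{ss!set}
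Throughout, $X$ is a complex $\Q$-factorial Fano variety of dimension
$n\ge3$ and Picard rank~1, with log terminal singularities. We assume that
\[
-K_X\sim qA,\quad\hbox{where the Weil divisor $A$ generates $\Cl X$ modulo torsion.}
\]
We put $h=h^0(X,A)$ and write $\fie$ for the map given by $|A|$. When $X$
is terminal we call it a {\em $\Q$-Fano variety}. For $q=n-2$ the {\em
genus} of $X$ is $g=h-n+1$.

\subsection{Background facts}
If $A$ is Cartier, then $q\le n+1$. The cases $q\ge n$, $q=n-1$ and
$q=n-2$ are then the subject of the classifications of Kobayashi--Ochiai
\cite{KO}, Fujita \cite{Fu} and Mukai \cite{Mu}. But the minimal model
program produces Fano varieties on which $A$ is only a Weil divisor, and
one wants to know how much of this picture survives. For $\Q$-Fano
$3$-folds with $q\ge3$ see \cite{Su,Pr1,Pr2}. For $q=2$ and $q=1$ there
are the following results.

\begin{thm}[Prokhorov--Reid \cite{PR}]\label{th!PR}
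A non-Gorenstein $\Q$-Fano $3$-fold with $q=2$ has $h\le5$. Those with
$h=5$ make up one family, obtained from a singular quintic curve on a
quadric.
\end{thm}

\begin{thm}[Takagi \cite{Ta1,Ta2}]\label{th!Ta}
Let $X$ be a non-Gorenstein $\Q$-Fano $3$-fold with $\Cl X=\Z\cdot K_X$.
Assume either that $2K_X$ is Cartier, or that $X$ has only cyclic quotient
singularities and $|{-}K_X|$ contains a Du Val K3 surface. Then $g\le8$.
The value $8$ is attained.
\end{thm}

\subsection{Main results}
We find the exact point at which the classical theory takes over, in every
dimension and for arbitrary log terminal singularities.

\begin{main}\label{th!m}
Let $X$ be as in \ref{ss!set}, and assume that $\fie$ is generically
finite. Then $q\le n+1$, and the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $q=n+1$, then $X\simeq\PP^n$.
\item If $q=n$, then $X$ is a hypersurface
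$x_0y=f_k(x_0,\dots,x_n)$ in $\PP(1^{n+1},k-1)$ with $k\ge2$.
\item If $q=n-1$ and $A$ is not Cartier, then $h\le n+2$. If equality
holds, then $X$ is the variety $X(Y,E,\Ga)$ of \ref{ss!ex} for a quadric
$Y$. If moreover $X$ is terminal, then $\deg\Ga\le2n-1$.
\item If $q=n-2$ and $A$ is not Cartier, then $h\le n+7$, that is,
$g\le8$.
\end{enumerate}
The bounds on $h$ in {\rm(iii)} and {\rm(iv)} are attained for every $n$.
\end{main}

For $n\ge4$ some hypothesis on $\fie$ is necessary (see \ref{ss!nec}). For
$n=3$ it holds automatically once $h\ge5$, by Lemma~\ref{l!small}.

\begin{cor}\label{c!3}
Let $X$ be a $3$-fold as in \ref{ss!set}. If $q=2$ and $h\ge6$, or if
$q=1$ and $g\ge9$, then $A$ is Cartier. If $q=1$ and $g\ge7$, then $X$ is
canonical and a general member of\/ $|{-}K_X|$ is a Du Val K3 surface.
\end{cor}

Thus the bound of Theorem~\ref{th!Ta} holds for every non-Gorenstein
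$\Q$-Fano $3$-fold of index~1, with no hypothesis on the singular points
or on the elephant. No computer search is used.

\subsection{Strategy of proof}
Every member of $|A|$ is a prime divisor. This is the indecomposability
that Mukai exploited in the Gorenstein case. For $q\ge n-1$ it is enough
to combine it with a look at curve sections (Section~\ref{s!pf1}).

For $q=n-2$ the main point is Proposition~\ref{p!key}: a big subsystem
$\sM\subset|A|$ for which $(X,(n-2)\sM)$ is not canonical has at most
$n+5$ sections. In Section~\ref{s!pf2} we use it first to cut $X$ down to
a $3$-fold, and then at a non-Gorenstein point, where three linear
conditions produce such a subsystem.

\subsection{The Main Example}\label{ss!ex}
Let $Y$ be $\PP^n$ or an $n$-dimensional quadric of rank $\ge5$, with
homogeneous coordinate ring $R$. Let $E=(x_0=0)$ be a hyperplane section,
and $\Ga\subset E$ a prime divisor with ideal $I\subset R$. Using symbolic
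powers, set
\[
X(Y,E,\Ga)=\Proj\sum\nolimits_{j\ge0}I^{(j)}x_0^{-j},
\]
provided that this graded subring of $R[x_0^{-1}]$ is finitely generated.
Geometrically, we blow up $\Ga$ and contract $E$.

Suppose that $\Ga$ is cut out on $E$ by a form $f_k$. This is automatic
unless $E$ is a quadric of rank 3 or~4. Then the ring is
$R[y]/(x_0y-f_k)$, so for a quadric $Y$ we get a complete intersection
$X_{2,k}\subset\PP(1^{n+2},k-1)$. The family of Theorem~\ref{th!PR} is the
case where $n=3$, $E$ is a quadric cone and $\deg\Ga=5$. It plays the part
of $k=5/2$.

\subsection{Discussion}
Running the minimal model program on a mobile system is Alexeev's method
\cite{Al}. The models of Section~\ref{s!key} are $n$-dimensional versions
of Mella's $\#$-minimal models \cite{Me}. Projecting from a non-Gorenstein
point is the starting point of \cite{Ta1,Ta2,PR}, and variants of
\ref{ss!ex} in dimension~3 appear in \cite{Du}. We do not classify the
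varieties with $g=8$ in (iv); see \cite{Ta2} for $3$-folds under the
hypotheses made there.

\section{The method}

\subsection{Systems of degree 1}\label{ss!deg}
The {\em degree} of a divisor $D$ on $X$ is the integer $k$ with
$D\equiv kA$. A nonzero effective divisor has degree $\ge1$, so an
effective divisor of degree~1 is prime.

We identify a mobile linear system $\sM$ with its birational transforms,
and always compute its degree on $X$. We write $h^0(\sM)=\dim\sM+1$, and
call $\sM$ {\em big} if it defines a generically finite map. Let
$\pi\colon W\to X$ be a resolution on which $\sM$ is free, of class $M$.
The pair $(X,t\sM)$ is {\em canonical} (respectively {\em terminal}) if
every exceptional divisor has coefficient $\ge0$ (respectively $>0$) in
$K_W+tM-\pi^*(K_X+t\sM)$.

Let $\sM$ have degree~1. We use two facts repeatedly.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
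\item $\sM$ does not {\em split}, that is, on no birational model does it
contain the sum of two pencils. For the mobile part of each pencil has
degree $\ge1$.
\item If $\sM$ is big and $T\subset W$ is an irreducible general member of
a pencil, then
\begin{equation}\label{eq!T}
h^0(\sM)\le n+M^{n-1}\cdot T.
\end{equation}
For at most one member of $\sM$ contains $T$, and the image of $T$ is an
$(n-1)$-fold of degree $\le M^{n-1}\cdot T$.
\end{enumerate}

Recall that $X$ is rationally connected \cite{Zh}. For big $\sM$, let
$C\subset W$ be the intersection of $n-1$ general members, and
$\ga=\ga(\sM)$ its genus.

\begin{lem}\label{l!curve}
For big $\sM$ we have
\[
h^0(W,M)=n-1+h^0(C,M_{|C})\quad\hbox{and}\quad h^0(K_W+(n-1)M)\ge\ga.
\]
If $\sM$ has degree $1$ and $\ga=0$, then $|M|$ maps $W$ birationally onto
$\PP^n$ or onto a quadric of rank $\ge5$.
\end{lem}

\begin{proof}
By Kawamata--Viehweg vanishing, the successive sections of dimension
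$\ge2$ have $H^1(\Oh)=0$. Hence sections of $M$, and of $K_W+(n-1)M$, lift
at each step. If $\ga=0$ then $h^0(M)=n+M^n$, so $|M|$ is birational onto
a variety of minimal degree \cite{EH}. The hyperplane system splits on a
scroll of degree $\ge2$ (this includes quadrics of rank $\le4$), and on a
cone over the Veronese surface.
\end{proof}

\begin{lem}\label{l!small}
If $\sM$ has degree $1$ and its image has dimension $\le2$, then
$h^0(\sM)\le4$.
\end{lem}

\begin{proof}
If the image is a curve, then $\sM$ is a pencil by \ref{ss!deg}(a).
Otherwise we may assume that $\sM$ is the pullback of a free and big
complete system $|L|$ on a smooth rational surface $B$. Sections of
$K_B+L$ pull back to sections of $\sG\otimes\Oh_X(\sM)$ (reflexive hull),
where $\sG\subset\Omega_X^{[2]}$ is a saturated subsheaf of rank~1.

Now $\deg\sG<0$. Indeed, $\deg\sG>0$ contradicts Bogomolov--Sommese
vanishing \cite[Th.~7.2]{GKKP}. If $\deg\sG=0$, then $\sG$ is torsion and
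gives a nonzero reflexive $2$-form on a log terminal Fano cyclic cover of
$X$, contrary to \cite[Th.~5.1]{GKKP}.

Hence $h^0(K_B+L)\le1$, so the curves of $|L|$ have genus $\le1$. In genus
0 the image has minimal degree, and must be $\PP^2$ by \ref{ss!deg}(a). In
genus~1, after contracting $L$-trivial $(-1)$-curves, we have $L=-K_B$ on
a weak del Pezzo surface. If $L^2\ge4$ this splits: either $B=\PP^2$, or
$B$ has a conic pencil $|\Theta|$ and $h^0(L-\Theta)\ge L^2-2$. So
$h^0(L)=L^2+1\le4$.
\end{proof}

\begin{lem}\label{l!ladder}
Let $V$ be a log terminal variety of dimension $\ge3$ and $\sM$ a big
mobile system of $\Q$-Cartier Weil divisors. Assume that $(V,t\sM)$ is
canonical with $t\ge2$, or terminal with $t\ge1$. Let $S\in\sM$ be
general. Then $\Bs\sM$ has codimension $\ge3$, $S$ is normal with
$K_S=(K_V+S)_{|S}$, and $(S,(t-1)\sM_{|S})$ is canonical, respectively
terminal. If $\sM_{|S}$ is Cartier, then so is $\sM$.
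\end{lem}

\begin{proof}
Every subvariety of codimension~2 is the centre of a divisor of
discrepancy $\le1$, and of one of discrepancy $\le0$ if $V$ is singular
along it. So it cannot lie in $\Bs\sM$. The pair $(V,S)$ is plt, so $S$ is
normal. Restricting the discrepancy divisor to the transform of $S$ on a
resolution gives the statement about pairs.

Off $\Bs\sM$ the divisor $\sM$ is Cartier. At a point of $\Bs\sM$ take its
local index one cover. The preimage of $S$ is again normal, and has a
single point over the given one. If $\sM_{|S}$ is Cartier, this preimage
is a trivial cover of $S$, so the index is~1.
\end{proof}

\section{Noncanonical subsystems}\label{s!key}

\begin{prop}\label{p!key}
Let $q=n-2$, and let $\sM\subset|A|$ be a big subsystem such that
$(X,(n-2)\sM)$ is not canonical. Then $h^0(\sM)\le n+5$, and equality
implies $\ga(\sM)=6$.
\end{prop}

The proof takes up this section. We assume that $h^0(\sM)\ge n+5$.

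\subsection{Two models}\label{ss!models}
Run a $(K+(n-2)\sM)$-MMP on $W$ over $X$ \cite{BCHM}. By the negativity
lemma, it ends with a model $W_0$ on which
\[
-K_{W_0}\sim(n-2)M_0+N,
\]
where $N$ is an effective exceptional Weil divisor. Our hypothesis says
that $N\ne0$. We replace $\sM$ by the complete system $|M_0|$, which is
still a subsystem of $|A|$. Since $-N$ is not pseudoeffective, we can
continue the MMP to a Mori fibre space $X'\to B$, with
\[
-K_{X'}\sim(n-2)M'+N'.
\]

On both $W_0$ and $X'$ the pair is terminal. By Lemma~\ref{l!ladder},
$n-3$ general members of $\sM$ cut out terminal $3$-folds, and $n-2$ cut
out smooth surfaces $S_0\subset W_0$ and $S'\subset X'$. By the same
lemma, $M_0$ and $M'$ are Cartier with finite base loci, hence nef and
big. So $M'$ is ample over $B$, and $-K_{X'}\equiv_BaM'$ with $a>n-2$.

Let $\Phi$ be a general fibre, of dimension $f$. The polynomial
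$\chi(\Phi,jM')$ vanishes at the integers $j$ with $-a<j<0$. Therefore
$f\ge n-2$, and if $f=n-2$ then $M'^{n-2}\cdot\Phi=1$ and $a=n-1$.

\subsection{Case $B$ a curve}
Here $B=\PP^1$. Cutting $\Phi$ by $n-3$ general members gives a smooth del
Pezzo surface on which $-K\equiv(a-n+3)M'$, with $a-n+3>1$. It is $\PP^2$
polarized by $\Oh(1)$ or $\Oh(2)$, or a quadric. Hence
$M'^{n-1}\cdot\Phi\le4$, which contradicts \eqref{eq!T}.

\subsection{Case $B$ a surface}
The general fibres map birationally onto linear spaces. Resolve the
resulting map from $B$ to the Grassmannian. We may then assume that $B$ is
a smooth rational surface, and that $\sM$ is a free subsystem of
$|\Oh(1)|$ on $\PP(\sE)$, where $\sE$ is a globally generated bundle of
rank $n-1$. Put $L=\det\sE$, so that $L^2\ge M^n>0$.

The divisor $K+(n-1)M$ is the pullback of $K_B+L$. Thus
$\ga=p_a(L)=h^0(K_B+L)$, and the mobile part of $|K_B+L|$ has degree
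$\le1$. Lemma~\ref{l!small} gives $\ga\le4$. Since
$h^0(C,M_{|C})\ge6>\ga$, the divisor $M_{|C}$ is nonspecial, and
$L^2\ge M^n\ge\ga+5$. Moreover, by \eqref{eq!T},
\begin{equation}\label{eq!Th}
L\cdot\Theta\ge5\quad\hbox{for every pencil of irreducible curves $\Theta$ on $B$.}
\end{equation}

Run a $(2K_B+L)$-MMP. It contracts $(-1)$-curves of $L$-degree $\le1$.
This preserves $\ga$, the system $|K_B+L|$, the nefness of $L$ and the two
inequalities. It cannot end with a conic bundle, whose fibres would have
degree $\le3$. Nor can it end with $\PP^2$, where $\ga\le4$ forces
$\deg L\le4$. So we may assume that $G=2K_B+L$ is nef. Then
\[
0\le G\cdot L=4\ga-4-L^2\le3\ga-9\le3 .
\]
If $G\cdot L=0$, then $L=-2K_B$ on a weak del Pezzo surface of degree 2
or~3, and a conic pencil violates \eqref{eq!Th}. Otherwise $\ga=4$ and
$L^2\ge9$. We cannot have $G^2=0$, since $K_B\cdot G=-\frac12G\cdot L$
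would then be an even integer. So the index theorem gives $G^2=1$ and
$L\equiv3G$. Thus $K_B^2=1$ and $L=-3K_B$. But now $|K_B+L|=|{-}2K_B|$
splits, a contradiction.

\subsection{Case $B$ a point: restriction to a surface}\label{ss!pt}
Now $S'$ is a del Pezzo surface, say of degree $d$, with
$-K_{S'}=N'_{|S'}$. We have $M'_{|S'}\equiv-IK_{S'}$, where $I=1/(a-n+2)$.

Discrepancies do not decrease in the MMP, so $S_0\to S'$ is a birational
morphism. Let $e_i$ be the total transforms of its exceptional curves.
Omitting pullbacks, write
\[
L:=M_{0|S_0}=M'_{|S'}-\sum b_ie_i,\qquad b_1\ge b_2\ge\dots\ge0.
\]
Since $-K_{S_0}=N_{|S_0}$ is effective,
\[
\nu:=-K_{S_0}\cdot L=dI-\sum b_i\ge0 .
\]
As in Lemma~\ref{l!curve}, $\sM$ restricts onto $|L|$, and
$h^0(L)=h^0(\sM)-n+2\ge7$. A general $C_0\in|L|$ is an integral curve on
which $L$ has degree $2p_a-2+\nu$, where $p_a=\chi(L)-\nu$. Therefore
\begin{equation}\label{eq!chi}
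h^0(L)=\begin{cases}
\chi(L)+1&\hbox{if $\nu=0$ and $L_{|C_0}=\omega_{C_0}$,}\\
\chi(L)&\hbox{otherwise.}
\end{cases}
\end{equation}

As $X'$ is a Fano variety of rank~1, we have $H^i(X',D)=0$ for $0<i<n$ and
every Weil divisor $D$. By the Koszul complex, $H^0(X',D)\to H^0(S',D)$ is
onto, and for $D=M'$ its kernel is spanned by the $n-2$ equations of $S'$.
This has the following consequence.
\begin{equation}\label{eq!split}
\parbox{.82\textwidth}{It is impossible to write $L=D_1+D_2$ with
$\chi(D_j)\ge2$ and $D_j=H_{j|S'}-\sum b_{ij}e_i$, where $b_{ij}\ge0$ and
the $H_j$ are ample Weil divisors on $X'$ with $H_1+H_2\sim M'$.}
\end{equation}
Indeed, $h^2(D_j)=0$, so each $|D_j|$ contains a pencil, which lifts to
$|H_j|$. A product of lifted sections agrees on $S'$ with a section of
$\sM$, so is itself a section of $\sM$. Thus $\sM$ would split.

\subsection{The subcase $I\le1$}
By Lemma~\ref{l!curve} we have $\ga\ne0$. Hence $I=1$ and all $b_i\le1$.
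Also $d\ge6$, since $h^0(L)\ge7$. So $|M'|$ is free. We use the following
theorem here and in Section~\ref{s!pf2}.

\begin{thm}[Ravindra--Srinivas \cite{RS}]\label{th!RS}
Let $V$ be a normal projective variety of dimension $\ge4$, and $S$ a
general member of a free ample linear system. Then $\Cl V\to\Cl S$ is an
isomorphism.
\end{thm}

Thus $n-3$ general members of $|M'|$ cut out a del Pezzo $\Q$-Fano
$3$-fold of rank~1 and degree $d\ge6$. The only such $3$-fold is $\PP^3$,
polarized by $\Oh(2)$ \cite[\S3.1]{PR}. Hence $d=8$ and $M'\sim2H$, with
$H_{|S'}$ the hyperplane class of a quadric. By \eqref{eq!chi} at most two
of the $b_i$ are nonzero. Then $D_1=H_{|S'}$ and
$D_2=H_{|S'}-\sum b_ie_i$ contradict \eqref{eq!split}.

\subsection{The subcase $I>1$}
The $3$-fold section of $X'$ is a terminal Fano $3$-fold with
$-K\equiv(1+1/I)M'$ and $M'$ Cartier.

\begin{thm}[Campana--Flenner \cite{CF}, Sano \cite{Sa}]
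A non-Gorenstein terminal Fano $3$-fold on which $-K$ is numerically a
multiple $>1$ of an ample Cartier divisor is one of
$X_6\subset\PP(1^2,2,3,r)$ with $2\le r\le6$, $X_4\subset\PP(1^3,2,r)$
with $r=2,3$, $X_3\subset\PP(1^4,2)$, and $\PP(1^3,2)$.
\end{thm}

In the Gorenstein case the $3$-fold has index $\ge3$, so is $\PP^3$ with
$\Oh(3)$ or a quadric with $\Oh(2)$. Altogether,
\[
(d,I)=(1,2),\dots,(1,6),\ (2,2),\ (2,3),\ (2,4),\ (3,2),\ (3,3)\ \hbox{or}\ (4,2).
\]
The torsion class $M'-IN'$ has a section on $S'$, hence on $X'$, so
$M'\sim IN'$.

Suppose first that $\chi(L)\ge7$. Put
\[
\sigma=b_1+\dots+b_{d-1},\qquad\tau=\sum\tfrac12b_i(b_i+1),\qquad
D_1=-K_{S'}-\sum_{i<d,\ b_i>0}e_i .
\]
Then $\chi(D_1)\ge2$, so \eqref{eq!split} gives
\[
1\ge\chi(L-D_1)=\chi(L)-dI+\sigma=1+\tfrac12dI(I-1)-\tau+\sigma .
\]
Thus
\begin{equation}\label{eq!st}
\sigma\le dI-6\quad\hbox{and}\quad\tau-\sigma\ge\tfrac12dI(I-1).
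\end{equation}
In particular $dI\ge6$. For $d\ge2$, the first inequality and
$\sum b_i\le dI$ give the following bounds, all of which contradict the
second.
\[
\begin{array}{c|ccccc}
(d,I)&(2,3)&(3,2)&(4,2)&(2,4)&(3,3)\\ \hline
\sigma\le&0&0&2&2&3\\
\tau-\sigma\le&0&0&1&10&7\\
\frac12dI(I-1)&6&3&4&12&9
\end{array}
\]
So $(d,I)=(1,6)$, $\chi(L)=7$ and $\tau=15$. Since $\sum b_i\le6$, the
only nonzero multiplicity is $b_1=5$, and $\nu=1$.

In view of \eqref{eq!chi}, two possibilities remain:
\[
\chi(L)=7,\ \nu=1;\qquad\hbox{or}\qquad\chi(L)=6,\ \nu=0,\ L_{|C_0}=\omega_{C_0}.
\]
In both, $h^0(L)=7$ and $p_a(C_0)=6$. In the second, $|L|$ is free. In the
first, a base point $p$ gives a nonzero map
$\mathfrak m_p\to\omega_{C_0}(-L)$ between rank~1 torsion free sheaves on
$C_0$ of the same degree. This is an isomorphism, so $C_0$ is smooth at
$p$. By Bertini, $C_0$ is smooth in both cases. Hence $h^0(\sM)=n+5$ and
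$\ga=6$. This proves Proposition~\ref{p!key}. \qed

\section{Proof of Main Theorem \ref{th!m} for $q\ge n-1$}\label{s!pf1}

Take $\sM=|A|$. The divisor $K_W+(n-1)M$ pushes forward to $(n-1-q)A$, so
$\ga\le1$ by Lemma~\ref{l!curve}.

\subsection{Case $\ga=1$}
Here $q=n-1$, and $K_W+(n-1)M$ is linearly equivalent to an effective
$\pi$-exceptional divisor. So $(X,(n-1)\sM)$ is canonical. By
Lemma~\ref{l!ladder}, $n-2$ general members cut out a Du Val surface. On
it $A$ restricts to $-K$, which is Cartier. By the same lemma $A$ is
Cartier.

\subsection{Case $\ga=0$}
Now $\fie$ is birational onto $Y$, which is $\PP^n$ or a quadric of rank
$\ge5$. Accordingly $h=n+1$ or $n+2$, and $-K_Y\sim iH$ with $i=n+1$ or
$n$. Moreover, $Y$ is terminal and $\Cl Y=\Z\cdot H$. Thus
$K_W+iM\sim P$, where $P$ is effective and contains every divisor
exceptional over $Y$. Since $\pi_*P\sim(i-q)A$, we have $q\le i$. As $X$
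and $Y$ both have rank~1, $\fie$ and $\fie^{-1}$ contract the same number
of divisors.

If $q=i$, then $\fie$ is an isomorphism in codimension~1, so $X\simeq Y$.
This gives (i), and (ii) with $k=2$.

Let $q=i-1$. Then $\pi_*P\in|A|$ is a prime divisor $F$. So $F$ is the
only divisor contracted by $\fie$, and it has discrepancy~1 over $Y$.
Divisors centred in the singular locus of $Y$ have discrepancy $\ge2$.
Hence $F$ is obtained by blowing up a subvariety $\Ga$ of codimension~2.

The member $F\in|A|$ corresponds to a hyperplane section $E=(x_0=0)$ of
multiplicity~1 along $\Ga$. This $E$ is the divisor contracted by
$\fie^{-1}$. Therefore the regular functions on $X\setminus F$ are the
$s/x_0^l$ with $s\in H^0(Y,lH)$. Such a function has a pole of order
$l-\mult_\Ga s$ along $F$. It follows that $\bigoplus H^0(X,mA)$ is the
ring of \ref{ss!ex}, that is, $X=X(Y,E,\Ga)$. This completes (ii), and
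(iii) apart from the bound on $\deg\Ga$.

For that bound, let $Y$ be a quadric, let $\alpha>0$ be the discrepancy of
$E$ over $X$, and let $t$ be the coefficient of $E$ in $\pi^*A-M$. From
$K_Y+(n-1)H\sim-E$ we get $\alpha-(n-1)t=-1$. Take a general surface
section of $Y$ and blow up its $\deg\Ga$ points on $\Ga$. The nef divisor
$\pi^*A$ pushes forward to a nef divisor $H+t\overline E$ on this surface,
where $\overline E$ is the transform of the conic cut out by $E$. Hence
$2+t(2-\deg\Ga)\ge0$, and $\deg\Ga\le2+2/t<2n$. \qed

\section{Conclusion of the proof of Main Theorem \ref{th!m}}\label{s!pf2}

Let $q=n-2$ and $h\ge n+8$. We prove by induction on $n$ that $A$ is
Cartier. By Proposition~\ref{p!key}, the pair $(X,(n-2)|A|)$ is canonical.

\begin{lem}\label{l!nocurve}
If $n\ge4$, then $\fie$ maps no prime divisor $D\subset X$ onto a curve.
\end{lem}

\begin{proof}
At most one member of $|A|$ contains $D$. So $\fie(D)$ spans at least a
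hyperplane of $\PP^{h-1}$, and cannot lie in a linear subspace of
$\fie(X)$. Hence a general $p\in\fie(D)$ is not a vertex of $\fie(X)$, and
the hyperplanes through $p$ give a big subsystem $\sM_p$, with
$h^0(\sM_p)\ge n+7$. If $\fie(D)$ is a curve, then $\Bs\sM_p$ has
codimension~2. Then $(X,(n-2)\sM_p)$ is not canonical, contrary to
Proposition~\ref{p!key}.
\end{proof}

\subsection{Reduction to $3$-folds}
Let $n\ge4$ and let $S\in|A|$ be general, with transform $S_W\subset W$.
By Lemma~\ref{l!ladder}, $S$ is canonical and $-K_S\sim(n-3)A_{|S}$. Since
$\Bs|A|$ has codimension $\ge3$, the $\pi$-exceptional divisors restrict
to divisors exceptional over $S$.

We claim that $\Cl X\to\Cl S$ is onto. Apply Theorem~\ref{th!RS} to the
Stein factorization $V$ of $W\to\fie(X)$. It shows that $\Cl S_W$ is
generated by restrictions from $W$, together with the components of
$D\cap S_W$ for the prime divisors $D$ exceptional over $V$. By Bertini,
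$D\cap S_W$ is prime or empty unless $D$ maps to a curve. In that case $D$
is $\pi$-exceptional by Lemma~\ref{l!nocurve}. The claim follows.

Thus $S$ is $\Q$-factorial of rank~1, and $A_{|S}$ generates $\Cl S$
modulo torsion. Its linear system is big, with at least $(n-1)+8$
sections. By induction $A_{|S}$ is Cartier, and by Lemma~\ref{l!ladder} so
is $A$.

\subsection{The elephant}\label{ss!K3}
From now on $n=3$, $A=-K_X$ and $\sM=|A|$. Since $(X,\sM)$ is canonical,
$X$ is canonical and is smooth at the general point of any base curve.
Moreover, $K_W+M\sim P$ with $P$ effective and exceptional. A general
$S\in\sM$ is normal, because $(X,S)$ is plt. It has $K_S\sim0$ and
$H^1(\Oh_S)=0$, and $K_{S_W}=P_{|S_W}$ is effective. So $S$ is a Du Val K3
surface.

This used only that $(X,\sM)$ is canonical. By Lemma~\ref{l!small} and
Proposition~\ref{p!key}, that holds as soon as $h\ge9$. This proves the
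last sentence of Corollary~\ref{c!3}.

\subsection{Three linear conditions}
Suppose that $K_X$ is not Cartier. Then a crepant terminal model of $X$
has a point of index $r\ge2$. By \cite{Ka} there is a divisor $E$ over
this point with discrepancy $1/r$. Every member of $\sM$ has multiplicity
along $E$ in $1/r+\Z_{\ge0}$. Let $\sM_1\subset\sM$ consist of those with
multiplicity $>1/r$. Then $(X,\sM_1)$ is not canonical.

On the local index one cover, with maximal ideal $\mathfrak m$, the
sections of $-K_X$ become eigenfunctions for one fixed nontrivial
character. Those lying in $\mathfrak m^2$ have multiplicity $\ge2/r$. By
the classification of terminal points \cite{Mo}, this character occurs at
most three times in $\mathfrak m/\mathfrak m^2$. So $\sM_1$ has
codimension $\le3$, and $h^0(\sM_1)\ge8$. It is big by
Lemma~\ref{l!small}. Proposition~\ref{p!key} now leaves only
\[
h=11,\qquad h^0(\sM_1)=8,\qquad\ga(\sM_1)=6 .
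\]

\subsection{Excluding genus 9}
Choose $W$ so that it contains $E$ and $\sM_1$ is free, of class $M_1$.
Let $\sM_2$ be the mobile part of $|K_W+2M_1|$. It is a subsystem of
$\sM_1$ with $h^0(\sM_2)\ge6$ by Lemma~\ref{l!curve}, hence big by
Lemma~\ref{l!small}. We may assume that it too is free on $W$.

Restrict the three free systems to a general $S_W$ and push them forward
to its minimal model, a smooth K3 surface. We get nef and big classes
$L,R_1,R_2$, each satisfying $h^0(D)=2+\frac12D^2$. As $K_W$ gives the
class $-L$, the class $2R_1-L-R_2$ is effective.

Sections of $L$ are sections of $A_{|S}$, and these lift to $X$. So
$h^0(L)=10$ and $L^2=16$. The systems $\sM_1$ and $\sM_2$ restrict
injectively, so $h^0(R_1)\ge8$ and $R_2^2\ge8$.

Since $\sM_1$ has codimension~3, the image of $E$ in $\PP^{10}$ spans a
plane. Hence $E\cap S_W$ imposes two conditions on $|L|$. No component of
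$E\cap S_W$ is contracted on the minimal model, because $E$ has
coefficient 0 in $P$. Since $E\le M-M_1$, it follows that $h^0(R_1)=8$ and
$R_1^2=12$.

The index theorem gives $L\cdot R_1\ge14$ and $R_1\cdot R_2\ge10$. On the
other hand,
\[
0\le R_1\cdot(2R_1-L-R_2)=24-L\cdot R_1-R_1\cdot R_2 .
\]
So $L\cdot R_1=14$, and the class $L-R_1$ has square 0 and $L$-degree~2.
By \cite{SD}, $|L|$ is then hyperelliptic, and maps $S$ onto a surface of
minimal degree. This surface is a general hyperplane section of
$\fie(X)\subset\PP^{10}$. So $\fie(X)$ has minimal degree and $|A|$
splits, a contradiction.

This proves (iv), and with Lemma~\ref{l!small} completes
Corollary~\ref{c!3}. \qed

\section{Examples}

\subsection{Sharpness}
For $n=3$, the bounds in (iii) and (iv) are attained by the $3$-folds of
Theorems~\ref{th!PR} and~\ref{th!Ta}. For these, $\fie$ is generically
finite by Lemma~\ref{l!small}. Now adjoin a variable of degree~1 to
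$\bigoplus H^0(X,mA)$. The resulting cone is log terminal with the same
class group, $A$ is still not Cartier, and $\fie$ is still generically
finite. Each of $n$, $q$ and $h$ goes up by~1. So the bounds are attained
in every dimension.

\subsection{Terminal examples for (iii)}
For $n\ge4$ and $k\ge3$, take $Y$, $E$ and $f_k$ general in \ref{ss!ex}.
The affine cone over $X_{2,k}$ is a complete intersection that is smooth
in codimension~3, so $\Cl X_{2,k}=\Z\cdot A$. Here $q=n-1$ and $h=n+2$.
The only singular point of $X_{2,k}$ is the quotient of an ordinary double
point by the scalar action of $\mu_{k-1}$. One blowup resolves it, with
discrepancy $\frac{n-1}{k-1}-1$. So $X_{2,k}$ is terminal exactly for
$k\le n-1$, in agreement with $\deg\Ga=2k\le2n-1$. For larger $k$ these
varieties form an unbounded set of log terminal examples.

\subsection{The hypothesis on $\fie$}\label{ss!nec}
Let $V$ be a smooth prime Fano $3$-fold of genus 12, with anticanonical
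ring $R$. Adjoin one variable of degree~2 and $n-4$ variables of degree~1.
The resulting $n$-fold satisfies \ref{ss!set}, with $q=n-1$ and $h=n+10$,
and $A$ is not Cartier. Here $\fie(X)$ has dimension $n-1$. So for $n\ge4$
the hypothesis on $\fie$ cannot be omitted from Main Theorem~\ref{th!m}.

\end{document}
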